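\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\w}{\mathrm w}
\newcommand{\cross}{\mathrm{cross}}
\newcommand{\eps}{\varepsilon}

\title{The width of occupied crossings in supercritical\\ Poisson Boolean percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

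\begin{document}
\maketitle

\begin{abstract}
How wide is the widest occupied crossing of a large square in supercritical Boolean
percolation with unit discs? We prove that, at every supercritical intensity, this width
converges to a constant, and we determine the order of its fluctuations. The limit is always
strictly larger than the lower bound obtained by shrinking the discs, which answers a question
of Manolescu and Santoro. We compute its asymptotics, with explicit constants, near the
critical point and at high intensity.

\medskip\noindent\textbf{MSC2020 classes:} 60K35; 60G55; 60D05
\end{abstract}

\section{Introduction}

Boolean percolation, introduced by Gilbert~\cite{Gil}, studies the union of discs centred at
the points of a Poisson process. In the plane, its phase transition closely resembles that of
lattice percolation~\cite{MR,ATT}. Unlike lattice paths, however, its crossings have a width:
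one may ask for the largest ball that can travel across a square without leaving the occupied
set, or without leaving the vacant set.

Manolescu and Santoro~\cite{MS} studied this question for both sets, below, at and above
criticality. They gave two-sided estimates in five of the six cases. For supercritical occupied
crossings they gave only a lower bound. The difficulty is that several discs may cooperate to
form a wide passage, so that the problem does not reduce to a Boolean model with another radius.
The present paper settles this last case.

\subsection{Framework}

Write $B(x,r)$ for the open disc of radius $r$ around $x$, and $B_r=B(0,r)$. Under $\P_\lambda$,
let $\eta$ be a Poisson process of intensity $\lambda$ on $\R^2$. The occupied and vacant sets
are $\OO=\bigcup_{p\in\eta}B(p,1)$ and $\V=\R^2\setminus\OO$. Let $\lambda_c$ be the critical
intensity for the percolation of $\OO$. By scaling and~\cite{MR,ATT}, discs of radius $r$ behave
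as follows.
\begin{itemize}
\item If $\lambda r^2<\lambda_c$, connection probabilities decay exponentially with the distance.
\item If $\lambda r^2>\lambda_c$, large rectangles of fixed shape are crossed with probability
tending to $1$.
\end{itemize}

Let $\cross(n)$ be the event that $\OO$ contains a left-right crossing of $[-n,n]^2$. Set
\[
D(x)=\mathrm{dist}(x,\V),\qquad \w_n=2\sup_\gamma\,\min_{x\in\gamma}D(x),
\]
where $\gamma$ ranges over the left-right crossings of $[-n,n]^2$. At \emph{level} $a$, call $x$
\emph{black} if $D(x)>a$ and \emph{white} otherwise. Thus $\w_n>2a$ exactly when there is a
black crossing at level $a$.

\subsection{Results}

For $\lambda>\lambda_c$, define
\[
\w(\lambda)=2a_c(\lambda),\qquad
a_c(\lambda)=\sup\{a:\ \{D>a\}\text{ has an unbounded component $\P_\lambda$-a.s.}\}.
\]
Let $\pi_a(r,R)$ be the $\P_\lambda$-probability that, at level $a$, the annulus
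$\overline{B_R}\setminus B_r$ is crossed by four paths (\emph{arms}) of alternating colours.
It equals $1$ by convention if $R\le r$. Put
\[
\beta_n=\beta_n(\lambda)=\frac1{n^2\,\pi_{a_c(\lambda)}(1,n)} .
\]
At intensity $\lambda_c$ and level $0$, the same expression is the scale
$\alpha_n=1/(n^2\pi_4(n))$ of~\cite{MS}.

\begin{theorem}[convergence and fluctuations]\label{thm:1}
Let $\lambda>\lambda_c$. Then $0<\w(\lambda)<\infty$. There exists $c>0$, and for each
$\delta>0$ there exists $C$, such that for all large $n$ we have $c/n\le\beta_n\le n^{-c}$ and
\begin{align}
\P_\lambda\big[\,|\w_n-\w(\lambda)|\le C\beta_n\ \big|\ \cross(n)\big]&\ge1-\delta,
\label{eq:tight}\\
\P_\lambda\big[\pm(\w_n-\w(\lambda))\ge c\beta_n\ \big|\ \cross(n)\big]&\ge c
\qquad\text{for each choice of sign.}\label{eq:nondeg}
\end{align}
\end{theorem}

\begin{theorem}[the limiting width]\label{thm:2}
The function $\w$ is strictly increasing, and is bi-Lipschitz on compact subsets of
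$(\lambda_c,\infty)$. Moreover,
\begin{align}
\w(\lambda)&>2\sqrt{1-\lambda_c/\lambda}&&\text{for every }\lambda>\lambda_c,\label{eq:strict}\\
\w(\lambda)&=2\sqrt{1-\lambda_c/\lambda}+\frac{44}{15\lambda_c}(\lambda-\lambda_c)^2
+O\big((\lambda-\lambda_c)^{5/2}\big)&&\text{as }\lambda\downarrow\lambda_c,\label{eq:near}\\
\w(\lambda)&\sim2\sqrt{\lambda_c/\pi}\;\lambda^{-1}e^{\pi\lambda/2}
&&\text{as }\lambda\to\infty.\label{eq:high}
\end{align}
\end{theorem}

\begin{remark}
The argument of~\cite[Theorem~1.2]{MS} shrinks the discs and gives
$\w_n\ge2\sqrt{1-\lambda_c/\lambda}-C\alpha_n$ with probability at least $1-\delta$.
In~\cite[Section~6]{MS} it is asked whether the matching upper bound holds for $\lambda$ close
to $\lambda_c$. By~\eqref{eq:strict}, it holds for no $\lambda>\lambda_c$, and~\eqref{eq:near}
gives the size of the discrepancy.

The arXiv version of~\cite{MS} prints $(\lambda_c/\lambda)^2$ in place of $\lambda_c/\lambda$,
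because its Lemma~3.3 rescales the intensity by $r$ rather than $r^2$. We have made this
correction, which is necessary by~\eqref{eq:near}.
\end{remark}

The proof of Theorem~\ref{thm:1} follows Kesten's near-critical theory~\cite{Kes,Nol}, with the
level $a$ as parameter. The required arm estimates were proved for critical unit discs
in~\cite{BPY} and for Voronoi percolation in~\cite{Van}; see also~\cite{GMM} for recent work on
arm separation. We prove them for our colouring. As in~\cite{Van}, interfaces are separated by a
boundary three-arm estimate, which we obtain by a variant of the classical count of extremal
points of clusters. The use of a threshold level on a torus is borrowed from Gaussian
percolation~\cite{MRV}.

For~\eqref{eq:strict} and~\eqref{eq:near} we use the enhancement method of Aizenman and
Grimmett~\cite{AG}, applied to Gilbert's graph in~\cite{FPR}. In our case the two derivatives
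can be compared with an asymptotically exact constant. Finally, \eqref{eq:high} rests on the
coverage theorem of Hall and Janson~\cite{Hall,Jan}.

\paragraph{Organisation of the paper}
Section~\ref{sec:prelim} contains the crossing and arm estimates. Section~\ref{sec:gates}
identifies the local configurations that determine the width. Theorem~\ref{thm:1} and the
regularity of $\w$ are proved in Section~\ref{sec:main}, and \eqref{eq:strict}--\eqref{eq:high}
in Section~\ref{sec:rest}. Section~\ref{sec:q} lists what remains open.

\section{Background and preliminaries}\label{sec:prelim}

\subsection{Positive association and other tools}

The colour of $x$ depends only on $\eta\cap B(x,a+1)$, and the black set increases with $\eta$.
We use the Harris--FKG inequality, Russo's formula and the multivariate Mecke formula in their
usual Poisson forms~\cite{LP}. Let $U^+,U^-$ be disjoint regions, and let $A$ be an event which is
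increasing in $\eta\cap U^+$ and decreasing in $\eta\cap U^-$. Let $E^+$ be increasing and
determined by $\eta\cap U^+$, and $E^-$ decreasing and determined by $\eta\cap U^-$. Two
conditional applications of Harris--FKG give
\begin{equation}\label{eq:FKG}
\P[A\cap E^+\cap E^-]\ge\P[A]\,\P[E^+]\,\P[E^-].
\end{equation}
We also need the following three results.
\begin{itemize}
\item \emph{BK inequality}~\cite{vdB}. The probability that increasing events depending on a
bounded region occur on disjoint sets of points is at most the product of their probabilities.
\item \emph{Influences}~\cite{BKKKL}. For an event of probability $p$ in a product of $N$ standard
probability spaces, some coordinate has influence at least $c\,p(1-p)(\log N)/N$. The influence is
the probability that the other coordinates do not determine the event.
\item \emph{RSW theorem}~\cite[Theorem~1]{KST}. There is an increasing homeomorphism $\psi$ of
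$[0,1]$ with the following property. In any positively associated bond percolation invariant
under the symmetries of $\Z^2$, if $[-4n,4n]\times[-n,n]$ is crossed the short way with
probability $p$, then it is crossed the long way with probability at least $\psi(p)$.
\end{itemize}

\subsection{Nodes and interfaces}

A \emph{node} is an intersection point of two of the circles $\partial B(p,1)$, $p\in\eta$.
Almost surely no two of these circles are tangent and no three are concurrent. We use two changes
of variables. First, if $|p-q|=2\cos(L/2)$ with $0<L<\pi$, then $B(p,1)$ covers an arc of
$\partial B(q,1)$ of length $L$, centred at some angle $\varphi$. For fixed $q$,
\begin{equation}\label{eq:arc}
dp=\sin L\,dL\,d\varphi .
\end{equation}
Second, if $p=u+e^{i\theta}$ and $q=u+e^{i\theta'}$, then
\begin{equation}\label{eq:node}
dp\,dq=|\sin(\theta-\theta')|\,du\,d\theta\,d\theta'.
\end{equation}
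In particular, the distances between distinct nodes have an absolutely continuous intensity.

\begin{lemma}\label{lem:int}
Fix $a>0$. Almost surely, $\{D=a\}$ consists of strict local maxima of $D$ and of a locally finite
family of disjoint simple curves, called \emph{interfaces}. These are made of circular arcs, have
$D>a$ on one side and $D<a$ on the other, and are transversal to any line or circle fixed in
advance.
\end{lemma}

\begin{proof}
Let $D(x)=a$ and let $N$ be the set of vacant points nearest to $x$. If $u\in N$ is not a node and
lies on $\partial B(p,1)$, then $x\in[p,u)$. Hence $\{D=a\}$ is contained in a locally finite union
of circles, possibly of radius zero, centred at nodes or at points of $\eta$.

If $x\notin\mathrm{conv}N$, then near $x$ the function $D$ increases strictly in some fixed
direction, so its level set is locally a graph. If $x$ is interior to $\mathrm{conv}N$, it is a
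strict local maximum. Otherwise $x$ is the midpoint of some $u,v\in N$, and $N$ lies on one side of
the line $uv$. If $u$ were not a node, then either $x\ne p$ and $N=\{u\}$, or $x=p$ and $N$ contains
an arc crossing that line. So $u$, and likewise $v$, is a node. But a.s.\ no two nodes are at
distance $2a$. Transversality follows from translation invariance.
\end{proof}

At a fixed level, the usual duality between black and white crossings therefore holds a.s., and
white crossings may be taken inside $\{D<a\}$.

\subsection{Crossing probabilities and RSW theory}

To avoid boundary terms, we also consider the model on the torus $\T_n=\R^2/(16n\Z)^2$. A loop is
\emph{winding} if its vertical winding number is non-zero. It then meets every loop of homology
class $(1,0)$. Set
\[
T=\inf\{a:\{D\le a\}\text{ contains a winding loop}\},\qquad F_n(a)=\P_\lambda[T\le a].
\]
Then $T<a$ if and only if $\{D<a\}$ contains a winding loop. Also $T\le a$ if and only if
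$\{D\le a\}$ does, since this compact, locally semi-algebraic set is a retract of a neighbourhood.

\begin{lemma}\label{lem:piv}
Let $S$ be $\{D\le a\}$ or $\{D<a\}$, and let $r<R\le n$. If $S$ contains a winding loop, and all
such loops meet $B(x,r)$, then two distinct components of
$S\cap(\overline{B(x,R)}\setminus B(x,r))$ cross this annulus.
\end{lemma}

\begin{proof}
A winding loop leaves $B(x,R)$. If only one component crossed, each excursion of the loop from
$\partial B(x,R)$ into $B(x,r)$ could be replaced by a path in that component. This would not change
the homotopy class.
\end{proof}

For fixed $a,x,r,R$, the conclusion is a.s.\ the four-arm event, by Lemma~\ref{lem:int}.

Let $b_n$ and $b_n^*$ be the probabilities that $[-4n,4n]\times[-n,n]$ has a black, respectively
white, left-right crossing at level $a$.

\begin{lemma}\label{lem:rsw}
Let $n\ge a+1$.
\begin{itemize}
\item[(a)] If one of the numbers $b_n^*$, $1-b_n$, $\P_\lambda[\w_n\le2a]$ and $F_n(a)$ is close to
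$0$, or close to $1$, then so are the others, with a universal modulus.
\item[(b)] If $b_n>0.99$, then $1-b_m\le7(1-b_n)$ for all $m\ge n$, $b_m\to1$, and $a\le a_c$. The
same holds for $b^*$, with the conclusion $a\ge a_c$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply the RSW theorem to the entirely black edges of $2^{-k}n\Z^2$ and let $k\to\infty$. Since the
black set is open, we get $b_n\ge\psi(1-b_n^*)$. Also,
\[
b_n^*\le\P_\lambda[\w_n\le2a]\le1-b_n,\qquad (b_n^*)^6\le F_n(a)\le1-b_n^6,
\]
because three long crossings and three transversal ones produce a loop around $\T_n$. This
proves~(a).

Seven crossings produce a long crossing of a $24n\times2n$ rectangle. So $1-b_m\le7(1-b_n)$ for
$n\le m\le3n$. A $24n\times6n$ rectangle contains two such rectangles with independent colourings,
so $1-b_{3n}\le49(1-b_n)^2$. If $b_n>0.99$, it follows that $1-b_{3^kn}$ is decreasing and summable,
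and the Borel--Cantelli lemma gives an unbounded black component. For $b^*$, the same argument
gives arbitrarily large white circuits around the origin.
\end{proof}

Until the end of Section~\ref{sec:main}, $\lambda$ ranges over a compact interval
$\Lambda\subset(\lambda_c,\infty)$. As observed in~\cite{MS}, for $a<1$ and $p,q\in\eta$,
\begin{equation}\label{eq:shrink}
|p-q|<2\sqrt{1-a^2}\quad\Longrightarrow\quad[p,q]\text{ is black at level }a.
\end{equation}
Hence $b_n\to1$ at some small level $a_0>0$, uniformly on $\Lambda$. For large $a$, a square of side
$a/2$ contains a vacant point with high probability, and is then white. Lemma~\ref{lem:rsw}(b) with
$n=a+1$ therefore gives a level $a_1$ at which $b_n^*\to1$, uniformly on $\Lambda$. Put
\[
\ell=2a_1+3.
\]

The set of $a\in[a_0,a_1]$ such that $b_n>0.99$ for some $n\ge\ell$ is relatively open. So is the
corresponding set for $b_n^*$, by Lemma~\ref{lem:int}. By Lemma~\ref{lem:rsw}(b), $a_c$ lies in
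$(a_0,a_1)$ and belongs to neither set. Thus there is $\delta_0>0$ such that
\begin{equation}\label{eq:crit}
\delta_0\le F_n(a_c)\le1-\delta_0\qquad\text{for all }n\ge\ell .
\end{equation}

\subsection{Arm events in the critical window}

Fix $0<\delta\le\delta_0/2$ and define the \emph{critical window}
\[
J_n=\{a:\ \delta\le F_n(a)\le1-\delta\}.
\]
We take $n$ large, so that $a_c\in J_n\subset(a_0,a_1)$. Until the end of Section~\ref{sec:main},
constants depend only on $\Lambda$ and $\delta$, and $\asymp$ denotes equality up to such constants.

In this subsection $a\in J_n$. By Lemma~\ref{lem:rsw}, the numbers $b_m$, $b_m^*$ and $F_m(a)$ are
bounded away from $0$ and $1$ for $\ell\le m\le n$. By Harris--FKG, at scales up to a constant times
$n$, a tube of fixed shape is crossed in a prescribed colour with probability bounded below. The
same holds for circuits in annuli.

\begin{lemma}\label{lem:three}
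Let $\rho\le n$, $\eps\le1/200$ and $\eps\rho\ge3\ell$. Let $\Delta$ be an open disc of radius
$\rho$, let $z\in\partial\Delta$, and let $Q=\{y\notin\Delta:\eps\rho\le|y-z|\le\rho/4\}$. The
probability that two disjoint arcs of interface join the inner and outer sides of $Q$ within $Q$ is
at most $C\eps^{3/2}$.
\end{lemma}

\begin{proof}
Measure lengths in units of $\rho$. The event yields three crossings of $Q$ with alternating
colours, say black, white, black; the other case is identical. It then implies the event $E$ that
$Q$ has two black crossings and, between them, a white path from $\partial B(z,3\eps)$ to the outer
side which avoids $B(z,3\eps)$.

The event $E$ is increasing in the points that can affect the colours in $B(z,2\eps)$.
By~\eqref{eq:FKG}, with probability at least $c\,\P[E]$, it occurs together with a black circuit in
$B(z,2\eps)\setminus B(z,\eps)$. In that case the white component in $\overline{B(z,1/4)}$ of our
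white path avoids $\Delta$.

We now average over positions, using invariance under isometries. Let $z_0=(1/2,0)$ and
$W=\overline{B(z_0,1/5)}$. For $z\in B(z_0,1/40)$ take $\Delta=B(z-z/|z|,1)$. Consider the
monochromatic components of $W$ which meet both $B(z_0,1/20)$ and $\partial W$, and let $N$ be their
number. In the closure of each, mark a point nearest to the origin. If the event of the previous
paragraph occurs at $z$, some marked point $y$ satisfies $|y|\le|z|+3\eps$ and $y\notin\Delta$. With
$\theta$ the angle between $y$ and $z$, the latter condition reads
\[
(|y|+1-|z|)^2-2(1-|z|)\,|y|\,(1-\cos\theta)\ge1 .
\]
Hence $|z|\le|y|\le|z|+3\eps$ and $|\theta|\le C\sqrt\eps$. Given $y$, these $z$ form a set of area
at most $C\eps^{3/2}$. Integrating over $z$ gives $\P[E]\le C\eps^{3/2}\,\E[N]$.

It remains to bound $\E[N]$; we return to the original units. The number $N$ is at most the number
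of components crossing the annulus with radii $\rho/20$ and $\rho/5$. These alternate in colour.
Every white point lies in a white disc of radius $a$. So a disc of radius $2\ell$ centred in the
middle annulus, with radii $\rho/10$ and $\rho/6$, meets at most
$k=\lceil(2+2\ell/a_0)^2\rceil$ white crossing components. If such a disc meets two black crossing
components, it also meets all the white ones on one side between them. Thus $j(k+1)$ black crossing
components provide $j$ black crossings of the middle annulus at mutual distances at least $2\ell$.
By the BK inequality this has probability at most $(1-c)^j$. Hence $\E[N]\le C$.
\end{proof}

Let $e_1,e_2$ be the coordinate vectors. Four alternating arms in $\overline{B_R}\setminus B_r$ are
\emph{anchored} if, for $\rho\in\{r,R\}$:
\begin{itemize}
\item each of the two discs $B(\pm\rho e_1,\rho/100)$ contains an endpoint of a black arm, and the
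white arms avoid $B(\pm\rho e_1,\rho/10)$;
\item the same holds for $e_2$, with the colours exchanged.
\end{itemize}
Write $\sigma(r,R)$ for the probability that anchored arms exist.

\begin{proposition}[separation of arms]\label{prop:sep}
There is $r_0\ge2000\ell$ such that $\pi_a(r,R)\le C\sigma(r/2,2R)$ whenever $r_0\le r\le R\le n$.
\end{proposition}

\begin{proof}
We first recall the gluing construction. Suppose that an event requires a black arm to end in
$B(z,s)$ and the white arms to avoid $B(z,10s)$, where $s\ge10\ell$. Consider a black circuit in
$B(z,2s)\setminus B(z,s)$, together with a black path which starts in $B(z,s)$ and follows a tube of
width of order $s$ leaving the annulus radially. These extend the arm. They depend on points which
cannot affect the white arms, so the arm event is increasing in those points. White arms are treated
symmetrically. By~\eqref{eq:FKG}, all arms can be extended at once along tubes at mutual distances
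at least $2\ell$, at a cost depending only on the shape of the tubes. For $r\ge1000\ell$ and
$2r\le R\le2n$, this gives
\begin{align}
\min\{\sigma(r/2,R),\sigma(r,2R)\}&\ge c\,\sigma(r,R),\label{eq:ext}\\
\sigma(r,R)&\ge c\,\sigma(r,\rho)\,\sigma(4\rho,R)\qquad(2r\le\rho\le R/8).\label{eq:glue}
\end{align}
Four straight tubes also give $\sigma(r,R)\ge c$ when $R\le400r$.

Call four arms \emph{$\eps$-separated} if, for $\rho\in\{r,R\}$, the endpoint of each arm on
$\partial B_\rho$ is at distance at least $\eps\rho$ from the other three arms. Cover each circle by
$O(1/\eps)$ discs of radius $\eps\rho/20$, and fix the most likely discs for the eight endpoints.
Gluing shows that $\eps$-separated arms exist with probability at most $C_\eps\,\sigma(r/2,2R)$,
provided $\eps r\ge2000\ell$.

Now let $R\ge100r$. On the four-arm event, at least four interfaces cross the annulus. Call
$\rho\in\{r,R\}$ \emph{bad} if the event of Lemma~\ref{lem:three}, with $3\eps$ in place of $\eps$,
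occurs at some point $z$ of a fixed $\eps\rho$-net of $\partial B_\rho$. Here $\Delta=B_r$ if
$\rho=r$, while $\Delta$ is externally tangent to $B_R$ at $z$ if $\rho=R$. Each radius is bad with
probability at most $C\eps^{1/2}$. If neither is bad, the endpoint on $\partial B_\rho$ of each
crossing interface is at distance at least $2\eps\rho$ from the other crossing interfaces. Paths
running just counter-clockwise of four consecutive ones are then $\eps$-separated arms.

Badness of $\rho$ depends only on the colours within distance $\rho/4$ of $\partial B_\rho$. By
independence,
\[
\pi_a(r,R)\le C_\eps\,\sigma(r/2,2R)+C\eps^{1/2}\big(\pi_a(2r,R)+\pi_a(r,R/2)\big).
\]
We prove $\pi_a(r,R)\le K\sigma(r/2,2R)$ by induction on $\lfloor\log_2(R/r)\rfloor$. For $R<100r$ it
holds if $K$ is large. Otherwise, by the induction hypothesis and~\eqref{eq:ext}, the right-hand side
above is at most $(C_\eps+C'\eps^{1/2}K)\,\sigma(r/2,2R)$. Choose $\eps$ small enough that
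$C'\eps^{1/2}\le1/2$, then $K\ge2C_\eps$ and $r_0=2000\ell/\eps$.
\end{proof}

From now on we abbreviate $\pi_a(R)=\pi_a(r_0,R)$.

\begin{corollary}\label{cor:qm}
For radii in $[r_0,n]$, changing $r$ or $R$ by a bounded factor changes $\pi_a(r,R)$ by a bounded
factor. Moreover, for $r_0\le r\le\rho\le R\le n$,
\begin{equation}\label{eq:qm}
\pi_a(r,\rho)\,\pi_a(\rho,R)\le C\pi_a(r,R),\qquad
r^2\pi_a(r)\le C(r/n)^c\,n^2\pi_a(n).
\end{equation}
\end{corollary}

\begin{proof}
Since $\sigma\le\pi_a$, Proposition~\ref{prop:sep} gives the first claim. For the next one, we may
thus assume $16r\le\rho\le R/16$. Then, by~\eqref{eq:glue},
\[
\pi_a(r,\rho/4)\,\pi_a(4\rho,R)\le C\sigma(r/2,\rho/2)\,\sigma(2\rho,2R)\le C'\pi_a(r,R).
\]
Finally, let $M>2$ be an integer with $Mr\le n$. Divide $\T_{Mr}$ into $(16M)^2$ squares of side $r$.
By Lemma~\ref{lem:piv}, each has influence at most $\pi_a(2r,Mr)$ on $\{T\le a\}$. The probability of
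this event is bounded away from $0$ and $1$, so $\pi_a(2r,Mr)\ge cM^{-2}\log M$. Hence
$(Mr)^2\pi_a(Mr)\ge2r^2\pi_a(r)$ for a large constant $M$, and we iterate.
\end{proof}

\section{Gates: a key observation}\label{sec:gates}

Russo's formula describes a change of intensity, whereas we need to change the level. The following
notion replaces that of a pivotal point. A \emph{gate of level $a$ at $u$} is a pair of nodes $(u,v)$
with $|u-v|=2a$ such that either
\begin{itemize}
\item no circle $\partial B(p,1)$, $p\in\eta$, contains both $u$ and $v$; or
\item they lie on such a circle at angular distance $\pi-\phi$, and this circle carries a third node
within angular distance $2\phi$ of $v$.
\end{itemize}
The third node is needed because the density of chord lengths is unbounded near the diameter. A gate
of level at most $a_1$ is defined by at most four points of $\eta$, all in $B(u,\ell)$.

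\begin{lemma}\label{lem:gate}
Consider the model on $\T_n$, with $n\ge\ell$.
\begin{itemize}
\item[(a)] Let $J\subset[a_0,a_1]$ be an interval. Let $E(u,a)$ be a measurable family of events,
with $E(u,a)$ determined by $\eta\setminus B(u,\ell)$. The probability that $E(u,a)$ occurs for some
gate of level $a\in J$ at some $u$ is at most
\[
C\int_J\int_{\T_n}\P_\lambda[E(u,a)]\,du\,da .
\]
\item[(b)] Almost surely, if $T\in[a_0,a_1]$, there is a gate of level $T$ at a point $u$ such that
every winding loop in $\{D\le T\}$ meets $B(u,3\ell)$. This remains true when $D$ and $T$ are
computed from $\eta\setminus B_\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply the Mecke formula to the points defining the gate. They do not affect $E(u,a)$, so it
suffices to show that the intensity of $(u,a)$ is bounded. For gates of the first kind, $(u,v)$ has
bounded intensity by~\eqref{eq:node}. For the second kind, fix the centre of the common circle.
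By~\eqref{eq:arc}, the three nodes have bounded joint intensity on this circle, whether they come from
two or three further circles. Integrating out the third node gives a factor at most $4\phi$. Since
$a=\cos(\phi/2)$, we have $\phi\,|d\phi|\le2\pi\,|da|$, as required.

(b) Let $a=T$. We claim that two vacant points $u,v$ with $|u-v|\le2a$ either form a gate of level
$a$, or are joined in $\{D<a\}\cap B(u,\ell)$. If $|u-v|<2a$, the segment joins them. They are also
joined if one of them can be brought closer to the other along a vacant path of diameter at most $2$.

Suppose that neither is the case. Then $u,v\in\partial\V$. If $v\in\partial B(p,1)$ were not a node,
local minimality of the distance would force $u\in[p,v)\subset\OO$. So $v$, and likewise $u$, is a
node. If they share a circle, that circle carries a vacant arc from $v$ to another node. All points of
this arc are at distance at least $2a$ from $u$, hence within angular distance $\phi$ of the antipode
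of $u$. Its other endpoint is the required third node. This proves the claim.

Now suppose that a winding loop in $\{D\le a\}$ stays at distance more than $a$ from the location of
every gate of level $a$. For $x$ on the loop, the claim joins any two points of
$\V\cap\overline{B(x,a)}$ in $\{D<a\}$. The set $\V$ is closed and locally path-connected. So, for
$x'$ close to $x$, the vacant points nearest to $x'$ are joined to $\V\cap\overline{B(x,a)}$ by short
vacant paths. Subdivide the loop finely and replace each subdivision point by a nearest vacant point.
We obtain a homotopic loop in $\{D<a\}$, which contradicts $T=a$.

Thus every winding loop in $\{D\le a\}$ passes within distance $a$ of a gate of level $a$. By the Mecke
formula and absolute continuity, gates defined by disjoint sets of points a.s.\ have different levels.
So all gates of level $a$ are located within distance $2\ell$ of each other, which proves the
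statement. The argument applies equally to $\eta\setminus B_\ell$, whose gates are gates of $\eta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1} and of the regularity in Theorem~\ref{thm:2}}\label{sec:main}

Let $T^-\le T$ be the value of $T$ for $\eta\setminus B_\ell$, and set
\[
g_n(a)=\P_\lambda[T^-\le a<T].
\]
By Lemma~\ref{lem:gate}, $F_n$ and $g_n$ are Lipschitz on $[a_0,a_1]$. Statements about their
derivatives hold almost everywhere.

\begin{lemma}\label{lem:der}
For $a\in J_n$, we have $n^{-2}F_n'(a)\asymp g_n(a)\asymp\pi_a(1,n)\asymp\pi_a(n)$.
\end{lemma}

\begin{proof}
The first three quantities are at most $C\pi_a(n)$, by Lemmas~\ref{lem:piv} and~\ref{lem:gate}. We
prove the lower bounds.

Let $s=r_0/2$. Start from Proposition~\ref{prop:sep}, and join the outer ends of the arms by two
straight tubes around the torus. With probability at least $c\,\pi_a(n)$ we obtain the following
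event $G$:
\begin{itemize}
\item a black path goes once horizontally around $\T_n$, from $B(se_1,s/100)$ to $B(-se_1,s/100)$,
and avoids $B_s$ and $B(\pm se_2,s/10)$;
\item a white path does the same, with the two axes exchanged.
\end{itemize}
We complete these paths by a gate. Let $u=(0,a)$, $v=(0,-a)$ and
\[
Y=\big([-s,s]\times[-a,a]\big)\cup B(\pm se_1,s/20),\qquad
Z=\{(0,y):a\le|y|\le s\}\cup B(\pm se_2,s/50),
\]
where both signs are included. Let $\theta_0=\min\{a_0,1/2\}$. For
$\theta_1,\dots,\theta_4\in[\theta_0/2,\theta_0]$, add to $\eta$ the four points
\[
u+(\cos\theta_1,-\sin\theta_1),\quad u-(\cos\theta_2,\sin\theta_2),\quad
v+(\cos\theta_3,\sin\theta_3),\quad v-(\cos\theta_4,-\sin\theta_4).
\]
They do not affect $G$. Their discs avoid $Z$, and cover all points of $Y\setminus\{u,v\}$ within
distance $\theta_0/2$ of $\{u,v\}$.

Let $(x,y)$ be any other point of $Y\setminus\{u,v\}$, say with $x\ge0$, and let $h=\theta_0^2/16$.
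The point $(x+1-h,y)$ is at distance $1-h$ from $(x,y)$. Its squared distance from $Z$ is at least
$(1-h)^2+\theta_0^2/4\ge1+2h$. We can therefore choose a bounded number of discs of a fixed small
radius, at distance more than $1$ from $Z$, with the following property: if each contains a point of
$\eta$, then $Y\setminus\{u,v\}$ is covered. Let $E^+$ be the event that each does. Let $E^-$ be the
event that $\eta$ has no point within distance $1$ of $Z$. The white path of $G$ is far from $Y$ and
the black path is far from $Z$. Hence~\eqref{eq:FKG} gives
\[
\P_\lambda[G\cap E^+\cap E^-]\ge c\,\pi_a(n).
\]
On this event, with the four points added, the horizontal axis closes the black path into a loop of
class $(1,0)$ in $\{D\ge a\}$. The vertical axis closes the white path into a winding loop in
$\{D\le a\}$. Thus $T=a$.

The whole picture may be translated, and the local construction may be rotated by any angle up to
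$1/1000$. Let $J\subset J_n$ be an interval. On $\{T\in J\}$, count the quadruples of distinct points
of $\eta$ for which a node of the first two is at distance $2T$ from a node of the last two. By the
Mecke formula and~\eqref{eq:node}, the expected count is at least $cn^2\int_J\pi_a(n)\,da$.
Given three of the four points, the distance between the nodes a.s.\ has no atom as a function of the
fourth. So two different four-point sets a.s.\ never give the same distance, and the count is at most
$24$. This proves $F_n'(a)\ge cn^2\pi_a(n)$.

For the other two bounds, add no points, replace $a$ by $a+1/2$ in the definition of $Z$, and cover
all of $Y$. This again has probability at least $c\,\pi_a(n)$ jointly with $G$. The horizontal loop
is now black, and the vertical loop is white outside $B_1$. So $T>a$, and there are four arms from
$\partial B_1$ to $\partial B_n$. Removing the points in $B_\ell$ makes the whole vertical loop white,
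so $T^-\le a$.
\end{proof}

\begin{lemma}[stability]\label{lem:stab}
For $a\in J_n$, we have $F_n'(a)\asymp1/\beta_n$.
\end{lemma}

\begin{proof}
Since $g_n(a)=\P_\lambda[T^-\le a,\,T^-<T]-\P_\lambda[T\le a,\,T^-<T]$, the increment of $g_n$ over an
interval $J$ is bounded in absolute value by
\[
\P_\lambda[T^-\in J,\,T^-<T]+\P_\lambda[T\in J,\,T^-<T].
\]
On either event, let $a\in J$ be the threshold in question, and let $u$ be given by
Lemma~\ref{lem:gate}(b). Then Lemma~\ref{lem:piv} applies to every disc containing $B(u,3\ell)$.

It also applies to $B_{2\ell}$. Indeed, let $D^-$ be the distance function of $\eta\setminus B_\ell$.
If $T^-=a<T$, then $\{D^-\le a\}$ contains a winding loop and $\{D\le a\}$ does not, and these sets
agree outside $B_{2\ell}$. If $T^-<a=T$, the same holds with strict inequalities.

With $|u|$ the distance from $u$ to $0$ in $\T_n$, we obtain four arms at level $a$ in the following
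annuli:
\begin{itemize}
\item if $|u|<10r_0$, between radii $20r_0$ and $n$ around $0$;
\item if $10r_0\le|u|\le n/4$, between radii $r_0$ and $|u|/3$ around each of $0$ and $u$, and between
radii $2|u|$ and $n$ around $0$;
\item if $|u|>n/4$, between radii $r_0$ and $n/12$ around each of $0$ and $u$.
\end{itemize}
In each case these events are independent, and do not depend on the points in $B_\ell\cup B(u,\ell)$.
By Lemma~\ref{lem:gate}(a) and Corollary~\ref{cor:qm},
\begin{align*}
|g_n'(a)|&\le C\pi_a(20r_0,n)+C\int_{10r_0}^{n/4}\pi_a(r/3)^2\,\pi_a(2r,n)\,r\,dr
+Cn^2\pi_a(n/12)^2\\
&\le C\pi_a(n)\Big(1+\int_{r_0}^n\pi_a(r)\,r\,dr+n^2\pi_a(n)\Big)\le Cn^2\pi_a(n)^2 .
\end{align*}
By Lemma~\ref{lem:der}, $|(\log g_n)'|\le CF_n'$ on $J_n$. As $F_n$ takes values in $[0,1]$, we get
$g_n(a)\asymp g_n(a_c)$ on $J_n$. Another application of Lemma~\ref{lem:der} concludes the proof.
\end{proof}

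The derivative in the intensity has the same order: for $a\in J_n$,
\begin{equation}\label{eq:lambda}
-\partial_\lambda F_n(a)\asymp n^2g_n(a)\asymp F_n'(a).
\end{equation}
Indeed, Russo's formula gives
$-\partial_\lambda F_n(a)=|\T_n|\,\P_\lambda[T(\eta)\le a<T(\eta\cup\{0\})]$. The last probability is
at most $\pi_a(n)$, by Lemma~\ref{lem:piv}. Conversely, raise the intensity inside $B_\ell$ from $0$ to
$\lambda$. Russo's formula expresses $g_n(a)$ as an integral of pivotal probabilities over $B_\ell$ and
over the intermediate intensities. The intermediate laws have density at most $e^{\lambda|B_\ell|}$
with respect to $\P_\lambda$. So the same probability is at least $c\,g_n(a)$.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
We already know that $a_c\in(a_0,a_1)$. Write $J_n=[a_n^-,a_n^+]$, so that $F_n(a_n^-)=\delta$ and
$F_n(a_n^+)=1-\delta$. By~\eqref{eq:crit} and Lemma~\ref{lem:stab},
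\[
a_n^+-a_c\asymp a_c-a_n^-\asymp\beta_n .
\]
By Lemma~\ref{lem:rsw}(a), the probabilities $\P_\lambda[\w_n\le2a_n^-]$ and $\P_\lambda[\w_n>2a_n^+]$
tend to $0$ with $\delta$, uniformly in $n$. For $\delta=\delta_0/2$, they are bounded below. Since
$\P_\lambda[\cross(n)]\to1$, this proves~\eqref{eq:tight} and~\eqref{eq:nondeg}.

Taking $r=r_0$ in~\eqref{eq:qm} gives $\beta_n\le Cn^{-c}$. Finally, $\lambda\,\partial_\lambda F_n(a)$
is the covariance of $\mathbf 1_{T\le a}$ with the number of points in $\T_n$, and is therefore $O(n)$.
By~\eqref{eq:lambda}, $\beta_n\ge c/n$.
\end{proof}

In particular, by Lemma~\ref{lem:rsw}(a),
\begin{equation}\label{eq:sharp}
b_n\to1\ \text{ if }a<a_c,\qquad b_n^*\to1\ \text{ if }a>a_c .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:2}; regularity]
For large $n$, the equation $F_n(a)=1/2$ has a unique solution $a_n(\lambda)$, which is continuous in
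$\lambda\in\Lambda$. The function $g_n$ is jointly continuous in $(\lambda,a)$, and~\eqref{eq:lambda}
holds in a neighbourhood of the graph of $a_n$. So the difference quotients of $a_n$ lie in $[c,C]$,
first locally and then on all of $\Lambda$. The same holds for the limit $a_c$.
\end{proof}

\section{Remaining proofs}\label{sec:rest}

By~\eqref{eq:shrink}, the black set contains a Gilbert graph. Further connections arise when two nearby
discs both overlap a third one slightly. We first show that such connections act like a computable
increase of the radius.

\subsection{The effect of rare extra edges}

In this subsection $r$ ranges over a compact subset of $(0,1]$ and $\lambda$ over a compact subset of
$(0,\infty)$. Constants depend only on these sets.

An \emph{$\eps$-triple} consists of an apex $q$ and an unordered pair $\{p,z\}$ such that
\[
|p-z|\le\eps,\qquad |p-q|,\,|z-q|\in[2r,2r+\eps].
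\]
It is \emph{crowded} if some fourth point of $\eta$ is at a distance in $[1-\eps,1+\eps]$ from the
midpoint of $[p,q]$ or of $[z,q]$. Let $\cF\subset\cF'$ be isometry-invariant Borel families of
$\eps$-triples. Let $m\le m'=O(\eps^3)$ be their mean numbers per unit area in $\eta$. A triple is
\emph{eligible} if it is in $\cF$, or if it is in $\cF'$ and is crowded.

Define a graph $G(t,s)$ on the points of $\eta$ in $\T_n$. Points at distance less than $2\sqrt t$ are
joined by \emph{ordinary} edges. In addition, each eligible triple is activated independently with
probability $s$, which adds the edges $qp$ and $qz$. Let $f_n(t,s)$ be the probability that $G(t,s)$ has
an \emph{essential}, that is non-contractible, cycle. Then
\begin{equation}\label{eq:gilbert}
f_n(t,0)\to1\ \text{ if }\lambda t>\lambda_c,\qquad f_n(t,0)\to0\ \text{ if }\lambda t<\lambda_c.
\end{equation}

\begin{proposition}\label{prop:AG}
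There are $\eps_0,C>0$ such that, for $\eps\le\eps_0$ and $n\ge10$,
\[
f_n(r^2+\tau_-,0)\le f_n(r^2,1)\le f_n(r^2+\tau_+,0),\qquad\text{where }
\tau_\pm=\frac{m\pm C\eps m'}{2\pi\lambda^2}.
\]
\end{proposition}

\begin{proof}
Let $s\in[0,1]$ and $t=\rho^2\in[r^2,r^2+m'/\lambda^2]$. Let $\mathsf P$ be the event that the graph
built from $\eta\setminus B_{20}$ has no essential cycle, but acquires one when all its vertices in
$B_{25}$ are joined to each other. Put $\Theta=\P[\mathsf P]$.

An addition of vertices or edges is \emph{pivotal} if it creates the first essential cycle. Any pivotal
addition inside $B_{10}$ implies $\mathsf P$, which is independent of $\eta\cap B_{20}$. Hence, in the
probability of such an addition, \emph{an event of probability $h$ determined by $\eta\cap B_{20}$ may
be discarded at a cost of at most $h\Theta$.}

Whenever we add at most three given points of $B_5$, we discard two events of probability $O(\eps)$. The
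first is that $\eta$ has a point at a distance in $[2r-5\eps,2r+5\eps]$ from one of them. The second is
that $\eta\cap B_{20}$ contains an $\eps$-triple. The added points then have only ordinary edges to
$\eta$, and do not change the edges within $\eta$.

Let $e$ be a uniform unit vector. Add to $G(t,s)$ the vertices $0$ and $2\rho e$, with only their
ordinary edges to $\eta$. Let $\kappa\le\Theta$ be the probability that an edge between them is then
pivotal.

\medskip\noindent\emph{Step 1: the derivatives.}
The mean number per unit area of pairs with $|p-q|^2/4\in dt$ is $2\pi\lambda^2dt$. Inserting the
ordinary edges in order of length and using the Mecke formula, we get
\begin{equation}\label{eq:dt}
\partial_tf_n=2\pi\lambda^2\,|\T_n|\,\big(\kappa+O(\eps\Theta)\big).
\end{equation}
Next, $\partial_sf_n$ is the expected number of eligible triples whose activation is pivotal. Apply the
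Mecke formula and translate the apex to $0$. A given triple is crowded with probability $O(\eps)$, so
$\cF'\setminus\cF$ contributes $O(\eps m'\Theta)$ per unit area. The $\eps$-triples with
$\min\{|p|,|z|\}<2\rho$ have mean number $O((\rho-r)\eps^2)=O(\eps^2m')$ per unit area, and may be
ignored. For the other triples of $\cF$, outside the discarded events, $p$ and $z$ have the same
neighbours in $\eta$ as $2\rho p/|p|$. By the rotation invariance of $\cF$,
\begin{equation}\label{eq:ds}
\partial_sf_n=|\T_n|\,\big(m\kappa+O(\eps m'\Theta)\big).
\end{equation}

\medskip\noindent\emph{Step 2: $\kappa\ge c\Theta$.}
Cover $B_{26}$ by grid squares of side $r/10$. Go through them in order, adding a uniform point to each
empty one. On $\mathsf P\cap\{\eta\cap B_{20}=\emptyset\}$, which has probability at least $c\Theta$,
one of these additions is pivotal. All intermediate configurations have bounded density with respect to
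the law of $\eta$. By translation invariance, adding a point at $0$ is therefore pivotal with
probability at least $c\Theta$.

Let $\Pi$ be the set of $x$ such that adding a vertex at $x$, with only its ordinary edges, is pivotal.
For small $\eps$, we have shown that $\P[0\in\Pi]\ge c_1\Theta$, with $c_1$ independent of $\eps$. The
circles $\partial B(q,2\rho)$, $q\in\eta$, divide $B_{2\rho}$ into finitely many faces separated by
arcs. Membership of $\Pi$ is constant on each face. Choose $h>0$ so that the probability that some arc
is shorter than $h$ is at most $c_1/2$. By scaling and absolute continuity, this can be done uniformly
in $\lambda$ and $\rho$. We discard that event.

If $0\in\Pi$, then $\eta$ has a point $y$ in $B_{2\rho}$. We have $y\notin\Pi$, since duplicating a
vertex creates no essential cycle. So some arc, on a circle $\partial B(q,2\rho)$ with
$q\in\eta\cap B_5$, has $\Pi$ on exactly one side. For each $x$ on this arc, once $x$ is added with its
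ordinary edges, the edge $xq$ is pivotal. The expected total length of such $x$, summed over
$q\in\eta\cap B_5$, is thus at least $hc_1\Theta/2$. By the Mecke formula it is at most
$C(\kappa+\eps\Theta)$. This proves the claim for small $\eps$.

\medskip\noindent\emph{Step 3: integration.}
By Step~2, \eqref{eq:dt} and \eqref{eq:ds}, we have
$\tau_-\,\partial_tf_n\le\partial_sf_n\le\tau_+\,\partial_tf_n$ for a suitable $C$. For small $\eps$,
$\tau_+\le m'/\lambda^2$. The function $f_n$ is Lipschitz, so we may integrate along the segments
$s\mapsto(r^2+(1-s)\tau_\pm,s)$. If $\tau_-\le0$, the lower bound follows from monotonicity instead.
\end{proof}

\subsection{Strict inequality and near-critical expansion}

Let $a=\sin\alpha$ and $r=\cos\alpha$, with $0<\alpha<\pi/2$. Given an apex $q$, let $I_p$ be the open
arc of $\partial B(q,1)$ covered by $B(p,1)$. For $\chi\ge0$, let $\cT_\chi$ be the family of triples
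such that
\[
|p-q|,\,|z-q|\in[2r,2),\qquad I_p\cap I_z\ne\emptyset,\qquad |I_p\cup I_z|>2\chi .
\]
The first condition says that each arc has length at most $2\alpha$. These are $4a$-triples. Indeed,
$2-2r\le4a$; and for $v\in I_p\cap I_z$, the parallelogram law gives $|p+q-2v|^2\le4-|p-q|^2\le4a^2$,
and similarly for $z$.

\begin{lemma}\label{lem:geom}
Consider the colouring at level $a$.
\begin{itemize}
\item[(a)] If three points of $\eta$ form a triple of $\cT_\alpha$ with $|p-z|<1-a$, then they are
joined by black paths inside the triangle $qpz$.
\item[(b)] Let $a$ be small, $\eps=4a$, $\cF=\cT_a$ and $\cF'=\cT_0$. If $\T_n$ contains an essential
black loop, then $G(r^2,1)$ has an essential cycle.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose coordinates in which $q=0$ and the arc $I_p\cup I_z$ is centred on the positive horizontal
axis. Neither arc contains the other, so this half-axis meets $[p,z]$ at some point $p^*$. For
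$y\in[p,z]$ we have $\overline{B(y,a)}\subset B(p,1)\cap B(z,1)$, so $[p,z]$ is black.

For $|h|\le a$, the segment from $(0,h)$ to $p^*+(0,h)$ starts in $B(q,1)$. It can leave this disc only
at angle $\arcsin h\in[-\alpha,\alpha]$, hence through $I_p\cup I_z$. By convexity, the rest of the
segment lies in $B(p,1)$ or in $B(z,1)$. Thus the closed $a$-neighbourhood of $[q,p^*]$ is covered, and
$[q,p^*]$ is black.

(b) Lift the configuration to the plane, where the loop becomes an unbounded black path. Suppose that
the graph has no essential cycle, so that all components of its lift are finite. Let $P$ be the
component of a centre nearest to the start of the path, and let $Q$ be the set of all other centres. The
path contains a point $x$ with
\[
\mathrm{dist}(x,\eta)=|x-p|=|x-q|=:d<1\qquad\text{for some }p\in P,\ q\in Q .
\]
Since $p$ and $q$ are not adjacent, $2r\le|p-q|\le2d$. The point $x$ lies on the common chord of the two
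unit circles, whose half-length is at most $a$. An endpoint of this chord is therefore within distance
$a$ of $x$, and is covered by a third disc $B(z,1)$. The rest of the argument is symmetric in $P$ and
$Q$, so assume $z\in P$. Then $|z-q|\ge2r$, and the triple with apex $q$ belongs to $\cT_0$. It is not
eligible, because $p$ and $q$ are not adjacent.

Suppose that a fourth disc $B(y,1)$ meets $\overline{B(x,a)}$. Then $1-a\le r\le d\le|y-x|\le1+a$. As
$x$ is within distance $a$ of the midpoint of $[p,q]$, the triple would be crowded, hence eligible. So
the closed arc $\partial B(q,1)\cap\overline{B(x,a)}$ is contained in $I_p\cup I_z$. Since
$r\le d\le1$, its half-length $\chi$ satisfies
\[
\cos\chi=\frac{r^2+d^2}{2d}\le1-\frac{a^2}2\le\cos a .
\]
Hence the triple is in $\cT_a$ and is eligible, a contradiction.
\end{proof}

By~\eqref{eq:sharp}, the probability that $\T_n$ contains an essential black loop tends to $1$ if
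$a<a_c$. It tends to $0$ if $a>a_c$, since white loops then exist in both directions with high
probability. Together with~\eqref{eq:shrink}, \eqref{eq:gilbert}, Proposition~\ref{prop:AG} and
Lemma~\ref{lem:geom}, this gives two criteria, valid for $\eps\le\eps_0$:
\begin{align}
\lambda(r^2+\tau_-)>\lambda_c\ &\Longrightarrow\ a\le a_c,
&&\text{if }\cF=\cF'\subset\cT_\alpha\text{ and }\eps<1-a;\label{eq:low}\\
\lambda(r^2+\tau_+)<\lambda_c\ &\Longrightarrow\ a\ge a_c,
&&\text{if }\cF=\cT_a,\ \cF'=\cT_0\text{ and }\eps=4a.\label{eq:up}
\end{align}
Write $a_*=\sqrt{1-\lambda_c/\lambda}$.

\begin{proof}[Proof of~\eqref{eq:strict}]
Fix $\lambda>\lambda_c$ and let $a$ range over a small neighbourhood of $a_*$. Fix $\eps\le\eps_0$ with
$\eps<1-a$ and $C\eps\le1/2$. Let $\cF=\cF'$ be the set of $\eps$-triples in $\cT_\alpha$. It contains
the triples whose two arcs have a small offset, and lengths sufficiently close to $2\alpha$ in terms of
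this offset. So $m$, and hence $\tau_-$, is bounded below uniformly in $a$. Since
$\lambda(1-a_*^2)=\lambda_c$, criterion~\eqref{eq:low} applies to some $a>a_*$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:near}]
Let $\lambda\in(\lambda_c,2\lambda_c]$, let $a$ be small and let $\eps=4a$. Consider two arcs of lengths
$L,L'\le2\alpha$ whose centres differ by an angle $\varphi$. They overlap when $|\varphi|<(L+L')/2$, and
their union then has length
\begin{equation}\label{eq:union}
\max\{L,\ L',\ (L+L')/2+|\varphi|\}.
\end{equation}
The values of $\varphi$ for which they overlap and~\eqref{eq:union} exceeds $2\alpha$ have measure
$2(L+L'-2\alpha)_+$. The pair $\{p,z\}$ is unordered, so by~\eqref{eq:arc} the mean number of triples of
$\cT_\alpha$ per unit area is
\[
\frac{\lambda^3}2\cdot2\pi\int_0^{2\alpha}\!\!\int_0^{2\alpha}
2(L+L'-2\alpha)_+\sin L\,\sin L'\,dL\,dL'
=2\pi\lambda^3\cdot\frac{44}{15}\,a^5+O(a^7).
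\]
Here we used $\alpha=a+O(a^3)$ and
\[
2^5\int_0^1\!\!\int_0^1xy\,(x+y-1)_+\,dy\,dx
=32\int_0^1\Big(\frac{x^3}2-\frac{x^4}6\Big)dx=\frac{44}{15}.
\]
For a triple in $\cT_a\setminus\cT_\alpha$, one of the three quantities in~\eqref{eq:union} lies in
$(2a,2\alpha]$, an interval of length $O(a^3)$. Such triples have mean number $O(a^7)$ per unit area.
Those of $\cT_0$ have mean number $O(a^5)$. Therefore, both in~\eqref{eq:low} with $\cF=\cT_\alpha$ and
in~\eqref{eq:up},
\[
r^2+\tau_\pm-\frac{\lambda_c}\lambda=a_*^2-a^2+\frac{44}{15}\lambda a^5+O(a^6).
\]
Apply the two criteria to $a=a_*+\frac{22}{15}\lambda a_*^4\mp Ka_*^5$, with $K$ a large constant. We
obtain
\[
\w(\lambda)=2a_*+\tfrac{44}{15}\lambda a_*^4+O(a_*^5).
\]
Since $\lambda a_*^4=(\lambda-\lambda_c)^2/\lambda$, this is~\eqref{eq:near}.
\end{proof}

\subsection{High intensity}

We use the following theorem of Hall and Janson~\cite{Hall,Jan}; see
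also~\cite[Proposition~3.4]{Pen}. Consider Poisson discs of radius $h$ and intensity $t\to\infty$, with
$\pi th^2-\log t-\log\log t\to0$. Then a compact set $K$ with Lebesgue-null boundary is covered with
probability tending to $e^{-|K|}$.

\begin{proof}[Proof of~\eqref{eq:high}]
Let $h=\sqrt\pi\,\lambda e^{-\pi\lambda/2}$. The set $h\V$ is the vacant set of discs of radius $h$ and
intensity $t=\lambda/h^2=e^{\pi\lambda}/(\pi\lambda)$, and these parameters satisfy the condition above.
So the probability that $h\V$ avoids a finite union of closed squares converges to the corresponding
probability for a Poisson process $\xi$ of intensity $1$. Fix a grid and a bounded window. By
inclusion--exclusion, the set of grid squares in the window met by $h\V$ converges in law to the set of
those met by $\xi$.

Let $0<y<y'<\sqrt{\lambda_c}$. Discs of radius $y'$ around $\xi$ are subcritical. So for some
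$M\ge y+1$, the set $\{\mathrm{dist}(\cdot,\xi)>y'\}$ crosses $[-4M,4M]\times[-M,M]$ the long way with
probability greater than $0.99$. Using a grid of mesh $(y'-y)/2$, we see that the same holds for
$\{\mathrm{dist}(\cdot,h\V)>y\}$ when $\lambda$ is large. Lemma~\ref{lem:rsw}(b), with $a=y/h$ and
$n=M/h\ge a+1$, gives $a_c\ge y/h$.

For $y>y'>\sqrt{\lambda_c}$, the same argument with white crossings gives $a_c\le y/h$. Hence
$ha_c\to\sqrt{\lambda_c}$, which is~\eqref{eq:high}.
\end{proof}

\section{Questions}\label{sec:q}

The scale $\beta_n$ is defined through the four-arm probability of $\{D>a_c\}$, which is a different
critical model for each $\lambda$. Universality suggests that $\beta_n\asymp\alpha_n\asymp n^{-3/4}$,
and that $(\w_n-\w(\lambda))/\beta_n$ converges in law. We have proved neither statement.

Is $\w$ smooth on $(\lambda_c,\infty)$? The intensity at which $\w(\lambda)=2$ is a natural place to
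look for a singularity, since beyond it the travelling ball no longer fits in a single disc.

Finally, Section~\ref{sec:gates} and the computation of the constant $44/15$ use that all radii are
equal. It would be interesting to find the analogue of~\eqref{eq:near} for random radii.

\end{document}
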